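\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\htopol}{\mathrm{h}_{\mathrm{top}}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Zb}{{\mathbb Z}}

\begin{document}

\title{Garden of Eden and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's Garden of Eden theorem: for an expansive algebraic action of a countable amenable group with weak specification, a continuous equivariant self-map is surjective exactly when it is pre-injective. The proof uses compactness, counting and the existence of Haar measure, and needs neither entropy theory nor ergodic theory. We also obtain each implication under the weaker hypotheses with which Li proved it.
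\end{abstract}

\maketitle

\section{Introduction} \label{S-introduction}

Consider a continuous action of a countable group $\Gamma$ on a compact metrizable space $X$. By an {\it endomorphism} we mean a continuous $\Gamma$-equivariant map $X\to X$; it need not respect any group structure that $X$ may carry. An endomorphism is {\it pre-injective} if it never identifies two distinct points whose orbits are asymptotic. One says that the action has the {\it Moore property} if its surjective endomorphisms are pre-injective, and the {\it Myhill property} if its pre-injective endomorphisms are surjective.

The names come from the Garden of Eden theorem of Moore \cite{Moore} and Myhill \cite{Myhill}, by which the full shifts over $\Zb^d$ on finite alphabets have both properties. Ceccherini-Silberstein, Mach\`{\i} and Scarabotti \cite{CMS} replaced $\Zb^d$ by an arbitrary amenable group. The Myhill property was then obtained for strongly irreducible subshifts, by Fiorenzi \cite{Fiorenzi} in the finite type case and by Ceccherini-Silberstein and Coornaert \cite{CC12} in general. Li \cite{Li} went beyond subshifts with the following three theorems, in which $\Gamma$ is any countable amenable group.

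\begin{theorem}[Li] \label{T-Myhill}
If $\Gamma\curvearrowright X$ is expansive and has weak specification, then it has the Myhill property. In particular, its injective endomorphisms are surjective.
\end{theorem}

An action is {\it algebraic} if $X$ is a compact metrizable abelian group on which $\Gamma$ acts by automorphisms.

\begin{theorem}[Li] \label{T-Moore}
If $\Gamma\curvearrowright X$ is expansive and algebraic, and has completely positive entropy (CPE) for the Haar probability measure, then it has the Moore property.
\end{theorem}

\begin{theorem}[Li] \label{T-MM}
If $\Gamma\curvearrowright X$ is expansive and algebraic, and has weak specification, then an endomorphism is surjective if and only if it is pre-injective. This covers the expansive principal algebraic actions of $\Gamma$, and the expansive algebraic actions of $\Zb^d$ with CPE.
\end{theorem}

Our purpose is to give simpler proofs of these results.

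Li deduces Theorem~\ref{T-Myhill} from two entropy estimates: proper subsystems have smaller entropy, and pre-injective maps do not lower entropy. Doucha's proof \cite{Doucha} and the extensions in \cite{CC21, Huang} have the same two steps. We make a single estimate, for a different quantity: the largest size $p(F)$ of a set of points whose orbits stay close outside a finite set $F\subseteq\Gamma$. A pre-injective map preserves the size of such a set exactly, so the second step disappears.

The larger saving is in the Moore property. The proof in \cite{Li} relies on the summability of homoclinic points and the uniqueness of the measure of maximal entropy, both from \cite{CL}, as well as the equality of Haar and topological entropy, the variational principle and the mean ergodic theorem. To reach Theorem~\ref{T-MM} it also needs the description of CPE by independence pairs \cite{CL}. Doucha \cite{Doucha} has a proof without measures, but it assumes both weak specification and the strong topological Markov property, and an expansive algebraic action need not have the latter (see the introduction of \cite{BGL}). We use none of these results. The main observation is that if $d$ is homoclinic to $0$, then the equation $T(x+d)=Tx$ defines an open set. It follows that, along a sparse set of times, any orbit can be pushed out of a fixed ball without changing its image under $T$. On the other hand, the points whose orbits miss a ball at many prescribed times have exponentially small Haar measure.

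In both directions a counterexample thus yields an inequality of the form $f(LF)\ge c^{|F|}f(F)$ with $c>1$, and iterating it contradicts amenability. The proofs of Theorem~\ref{T-Myhill} and of the equivalence in Theorem~\ref{T-MM} are self-contained. For Theorem~\ref{T-Moore}, whose hypothesis concerns entropy, we also use standard inequalities for Shannon entropy. The fact that the two families of examples in Theorem~\ref{T-MM} have weak specification is quoted from the same sources as in \cite{Li}. Ideas taken from earlier proofs are credited where they occur.

Section~\ref{S-preliminaries} fixes notation and contains two short lemmas. Section~\ref{S-Myhill} proves Theorem~\ref{T-Myhill}. Section~\ref{S-Moore} derives the Moore property from the measure estimate just mentioned, and Section~\ref{S-hitting} proves that estimate under weak specification and under CPE. Appendix~\ref{S-two} treats maps between two actions of equal entropy.

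\section{Preliminaries} \label{S-preliminaries}

From now on $\Gamma$ is a countable amenable group, and all actions are continuous actions on nonempty compact metrizable spaces. The letter $T$ always stands for a continuous equivariant map. Each space carries a compatible metric $\rho$, and for any $F\subseteq\Gamma$, finite or not, we put
$$\rho_F(x,x')=\sup_{s\in F}\rho(sx,sx'),\qquad \rho_\emptyset=0.$$
A {\it window} is a finite symmetric subset of $\Gamma$ containing the identity.

\subsection{Expansiveness and weak specification}

A number $\kappa>0$ is an {\it expansive constant} if $\rho_\Gamma(x,x')\le\kappa$ forces $x=x'$, and an action admitting one is {\it expansive}. We always write $\kappa$ for an expansive constant common to the expansive actions under discussion.

An action on $X$ has {\it weak specification} \cite[Definition 6.1]{CL} if for each $\varepsilon>0$ there is a window $K$ with the following property: given points $x_1,\dots,x_n\in X$ and finite sets $F_1,\dots,F_n\subseteq\Gamma$ with $KF_i\cap F_j=\emptyset$ for $i\ne j$, some $x\in X$ satisfies $\rho_{F_j}(x,x_j)\le\varepsilon$ for all $j$. We call $K$ a {\it specification window} for $\varepsilon$. By compactness the same then holds for infinite sets $F_j$.

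The next lemma is standard; compare \cite[Section 1]{Doucha}.

\begin{lemma} \label{L-window}
Let $\Gamma\curvearrowright X$ be expansive, and let $T:X\to Y$ and $\varepsilon>0$ be given. Every sufficiently large window $L$ satisfies, for all $F\subseteq\Gamma$ and $x,x'\in X$,
\begin{align}
\rho_{LF}(x,x')\le\kappa&\ \Longrightarrow\ \rho_F(Tx,Tx')\le\varepsilon, \label{E-in}\\
\rho_{\Gamma\setminus F}(x,x')\le\kappa&\ \Longrightarrow\ \rho_{\Gamma\setminus LF}(Tx,Tx')\le\varepsilon. \label{E-out}
\end{align}
\end{lemma}
\begin{proof}
The open sets $\{(x,x'):\rho(sx,sx')>\kappa\}$, $s\in\Gamma$, cover the compact set $\{(x,x'):\rho(Tx,Tx')\ge\varepsilon\}$. Let $L$ contain the indices of a finite subcover. Then $\rho_{Ls}(x,x')\le\kappa$ implies $\rho(sTx,sTx')<\varepsilon$. Now $Ls\subseteq LF$ when $s\in F$, and $Ls\subseteq\Gamma\setminus F$ when $s\notin LF$.
\end{proof}

\subsection{Algebraic actions} \label{SS-algebraic}

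For an algebraic action on $X$ we take $\rho$ translation-invariant and write $\|x\|=\rho(x,0)$. The Haar probability measure is denoted by $\mu$. It is $\Gamma$-invariant and positive on nonempty open sets. The {\it principal} algebraic action defined by an element $f$ of the integral group ring $\Zb\Gamma$ is the action on the Pontryagin dual of $\Zb\Gamma/\Zb\Gamma f$.

The following facts are used only for the last sentence of Theorem~\ref{T-MM}. The principal action defined by $f$ is expansive if and only if $f$ is invertible in $\ell^1(\Gamma)$ \cite[Theorem 3.2]{DS}, and in that case it has weak specification \cite[Theorem 1.2]{Ren}. An expansive algebraic action of $\Zb^d$ with CPE has weak specification \cite[Theorem 5.2]{LS}.

\subsection{Homoclinic pairs} \label{SS-homoclinic}

Points $x,x'$ are {\it homoclinic} if for each $\varepsilon>0$ there is a finite set $F$ with $\rho_{\Gamma\setminus F}(x,x')\le\varepsilon$. A map $T:X\to Y$ is {\it pre-injective} if $Tx\neq Tx'$ whenever $x,x'$ are distinct and homoclinic. For an expansive action, homoclinicity need only be checked for $\varepsilon=\kappa$, by \eqref{E-out} for the identity map. For an algebraic action, $x$ and $x+d$ are homoclinic exactly when $d$ is homoclinic to $0$.

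\subsection{Amenable groups and counting}

A set $W\subseteq X$ is {\it $(F,\varepsilon)$-separated} if $\rho_F(w,w')>\varepsilon$ for all distinct $w,w'\in W$. For finite $F$, let $\sep(X,F,\varepsilon)$ be the largest size of such a set. If $X$ is covered by $M$ sets of diameter at most $\varepsilon$, then
\begin{equation} \label{E-bound}
1\le\sep(X,F,\varepsilon)\le M^{|F|},
\end{equation}
since $w\in W$ is determined by naming, for each $s\in F$, a member of the cover that contains $sw$.

Given a window $K$, call $A\subseteq\Gamma$ {\it $K$-sparse} if the sets $Ka$, $a\in A$, are pairwise disjoint. Every finite set $F$ has a $K$-sparse subset $A$ with $|A|\ge|F|/|K|^2$, because a maximal one satisfies $F\subseteq K^2A$.

Amenability means that there is a {\it F{\o}lner sequence}: nonempty finite sets $F_n$ with $|LF_n\triangle F_n|/|F_n|\to0$ for every nonempty finite $L\subseteq\Gamma$.

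\begin{lemma} \label{L-growth}
Let $f$ be a function on the finite subsets of $\Gamma$ with $1\le f(F)\le M^{|F|}$ for some constant $M$. There do not exist a window $L$ and $c>1$ such that $f(LF)\ge c^{|F|}f(F)$ for all finite $F$.
\end{lemma}
\begin{proof}
Otherwise, as $L^jF\supseteq F$, iteration gives $M^{|L^kF|}\ge f(L^kF)\ge c^{k|F|}$ for all $k$ and $F$. Choose $k$ with $c^k>M^2$, and then a nonempty finite $F$ with $|L^kF|\le2|F|$, to get a contradiction.
\end{proof}

\section{Myhill property} \label{S-Myhill}

Let $\Gamma\curvearrowright X$ be expansive and let $F\subseteq\Gamma$ be finite. An {\it $F$-cluster} is a set $S\subseteq X$ such that $\rho_{\Gamma\setminus F}(x,x')\le\kappa$ for all $x,x'\in S$. Its points are mutually homoclinic, and by expansiveness it is $(F,\kappa)$-separated. So the largest size $p_X(F)$ of an $F$-cluster satisfies
\begin{equation} \label{E-cluster}
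1\le p_X(F)\le\sep(X,F,\kappa)\le M_X^{|F|}
\end{equation}
for a constant $M_X$.

\begin{proposition} \label{P-Myhill}
Let $\Gamma\curvearrowright X$ and $\Gamma\curvearrowright Y$ be expansive, the latter with weak specification. If $T:X\to Y$ is pre-injective but not surjective, then there are a window $L$ and $c>1$ such that
$$p_Y(LF)\ge c^{|F|}p_X(F)\quad\text{for all finite }F\subseteq\Gamma.$$
\end{proposition}
\begin{proof}
Choose $y_0\in Y$ and $0<\varepsilon\le\kappa/3$ with $\rho(y_0,T(X))>2\varepsilon$. Let $K$ be a specification window of $Y$ for $\varepsilon$, and let $L\supseteq K$ be as in Lemma~\ref{L-window}. Given $F$, take an $F$-cluster $S\subseteq X$ of size $p_X(F)$ and a $K$-sparse set $A\subseteq F$ with $|A|\ge|F|/|K|^2$. Pre-injectivity gives $|T(S)|=p_X(F)$.

For $y\in T(S)$ and $B\subseteq A$, weak specification provides $y_B\in Y$ with
$$\rho(by_B,y_0)\le\varepsilon\ \text{ for all }b\in B,\qquad \rho_{\Gamma\setminus KB}(y_B,y)\le\varepsilon.$$
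By \eqref{E-out} and the inclusion $KB\subseteq LF$, any two of these points are within $3\varepsilon$ of each other for $\rho_{\Gamma\setminus LF}$. So together they form an $LF$-cluster, which we now count.

The point $y_B$ determines $B$, since for $a\in A\setminus B$ we have $a\notin KB$ and $ay\in T(X)$, whence $\rho(ay_B,y_0)>\varepsilon$. For fixed $B$, each fiber of $y\mapsto y_B$ is a $KB$-cluster, and so has at most $M_Y^{|K||B|}$ elements. Therefore
$$p_Y(LF)\ge\sum_{B\subseteq A}p_X(F)\,M_Y^{-|K||B|}=\big(1+M_Y^{-|K|}\big)^{|A|}p_X(F),$$
and we may take $c=(1+M_Y^{-|K|})^{1/|K|^2}$.
\end{proof}

The device of inserting $y_0$ along $B$ and summing over $B$ is Li's \cite[Proposition 3.1]{Li}; he applies it to separated sets in a subsystem. Clusters play the part of the configurations with a prescribed exterior in Myhill's argument, and a set of this kind appears in the last step of Doucha's proof \cite[Theorem 2.2]{Doucha}.

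\begin{proof}[Proof of Theorem~\ref{T-Myhill}]
If some pre-injective endomorphism were not surjective, then Proposition~\ref{P-Myhill} with $Y=X$ and \eqref{E-cluster} would contradict Lemma~\ref{L-growth} for $f=p_X$.
\end{proof}

\section{Moore property} \label{S-Moore}

For an algebraic action on $X$, a set $U\subseteq X$ and a finite set $A\subseteq\Gamma$, put
$$X(U,A)=\{x\in X: ax\notin U\text{ for all }a\in A\}.$$
We say that the action has {\it exponential hitting} if for each nonempty open $U$ there is $0<\lambda<1$ such that $\mu(X(U,A))\le\lambda^{|A|}$ for all finite $A$.

In the rest of this section $\Gamma\curvearrowright X$ is an expansive algebraic action and $\Gamma\curvearrowright Y$ is any expansive action. For $d\in X$ and finite $A\subseteq\Gamma$ we write $d_A=\sum_{a\in A}a^{-1}d$.

\begin{lemma} \label{L-sum}
Let $d$ be homoclinic to $0$ and let $0<\varepsilon\le\kappa/2$. There is a window $K$ such that $\|sd_A\|\le\varepsilon$ for every finite $K$-sparse set $A$ and every $s\notin KA$.
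\end{lemma}
\begin{proof}
Take $L$ as in Lemma~\ref{L-window} for the identity map, so large that $\|sd\|\le\varepsilon$ for $s\notin L$, and put $K=L^2$. We use induction on $|A|$, the empty set being trivial. Let $s\notin LA$. As $s$ lies in at most one of the sets $Ka$, there is $a\in A$ with $s\notin K(A\setminus\{a\})$. Then
$$\|sd_A\|\le\|sd_{A\setminus\{a\}}\|+\|sa^{-1}d\|\le2\varepsilon\le\kappa.$$
Thus $\rho_{\Gamma\setminus LA}(d_A,0)\le\kappa$, and \eqref{E-out} gives $\rho_{\Gamma\setminus KA}(d_A,0)\le\varepsilon$.
\end{proof}

This lemma replaces the summability of homoclinic points. The principle behind it, that expansiveness allows many distant local changes to be made at once, is present in the work of Barbieri, Garc\'ia-Ramos and Li on uniform Markov properties \cite[Section 3]{BGL}.

\begin{lemma} \label{L-avoid}
Suppose that $T:X\to Y$ is not pre-injective. Then there are $x_0\in X$, $0<\varepsilon\le\kappa/2$ and a window $K$ such that, for every finite $K$-sparse set $A$, every point of $T(X)$ has a preimage $v$ with
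$$\rho(av,x_0)>2\varepsilon\quad\text{for all }a\in A.$$
\end{lemma}
\begin{proof}
There is $d\ne0$, homoclinic to $0$, for which the set
$$O=\{x\in X:T(x+d)=Tx\}$$
contains a point $x_0$. Since $\rho(s(x+d),sx)=\|sd\|$ and $T$ is uniformly continuous, there is a finite set $E$ with $\rho_{\Gamma\setminus E}(T(x+d),Tx)\le\kappa$ for all $x\in X$. Expansiveness of $Y$ gives $O=\{x:\rho_E(T(x+d),Tx)<\kappa\}$, so $O$ is open. Choose $0<\varepsilon\le\kappa/2$ such that $6\varepsilon<\|d\|$ and $O$ contains the closed $4\varepsilon$-ball about $x_0$. Take $K$ from Lemma~\ref{L-sum}.

Given $A$ and $x\in X$, put
$$B=\{a\in A:\rho(ax,x_0)\le3\varepsilon\},\qquad v=x+d_B.$$
If $C\subseteq B$ and $b\in B\setminus C$, then $\|bd_C\|\le\varepsilon$, so $b(x+d_C)\in O$. By equivariance this says that $T(x+d_{C\cup\{b\}})=T(x+d_C)$. Adding the elements of $B$ one at a time, we get $Tv=Tx$.

If $a\in A\setminus B$, then $\|ad_B\|\le\varepsilon$, so $\rho(av,x_0)>3\varepsilon-\varepsilon$. If $a\in B$, then $av=ax+d+ad_{B\setminus\{a\}}$, so $\rho(av,x_0)\ge\|d\|-4\varepsilon>2\varepsilon$.
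\end{proof}

Removing one of two mutually erasable patterns along a sparse set is the classical route to the Moore property \cite{Moore, CMS}, and it is also the route of \cite{Doucha}. Sums of the form $x+d_B$ are used in \cite[Theorem 4.2]{Li}, there to produce many preimages of a typical point.

\begin{proposition} \label{P-Moore}
Suppose that $\Gamma\curvearrowright X$ has exponential hitting, and that $T:X\to Y$ is surjective but not pre-injective. Then there are $0<\varepsilon\le\kappa/2$, a window $L$ and $c>1$ such that
$$\sep(X,LF,\varepsilon)\ge c^{|F|}\sep(Y,F,\varepsilon)\quad\text{for all finite }F\subseteq\Gamma.$$
\end{proposition}
\begin{proof}
Take $x_0,\varepsilon,K$ from Lemma~\ref{L-avoid} and $L$ from Lemma~\ref{L-window}. Let $U$ be the open $\varepsilon$-ball about $x_0$, and let $\lambda$ be given by exponential hitting for $U$. Given $F$, choose a $K$-sparse set $A\subseteq F$ with $|A|\ge|F|/|K|^2$, and put $D=\{x\in X:\rho_{LF}(x,0)\le\varepsilon\}$.

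Lift each point of a largest $(F,\varepsilon)$-separated subset of $Y$ to a point $v$ as in Lemma~\ref{L-avoid}. By \eqref{E-in}, distinct lifts are more than $\kappa\ge2\varepsilon$ apart for $\rho_{LF}$. So the sets $v+D$ are pairwise disjoint. They lie in $X(U,A)$, because $A\subseteq LF$. Hence
$$\sep(Y,F,\varepsilon)\,\mu(D)\le\lambda^{|A|}.$$
The translates of $D$ by a largest $(LF,\varepsilon)$-separated set cover $X$, so
$$\sep(X,LF,\varepsilon)\,\mu(D)\ge1.$$
These two inequalities give the result with $c=\lambda^{-1/|K|^2}$.
\end{proof}

Counting separated sets through the Haar measure of $D$ goes back to Bowen \cite{Bowen}, and is done in \cite{Li} as well.

\begin{theorem} \label{T-hitting}
An expansive algebraic action of $\Gamma$ with exponential hitting has the Moore property.
\end{theorem}
\begin{proof}
Otherwise Proposition~\ref{P-Moore} with $Y=X$ and \eqref{E-bound} would contradict Lemma~\ref{L-growth} for $f(F)=\sep(X,F,\varepsilon)$.
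\end{proof}

\section{Weak specification, CPE and exponential hitting} \label{S-hitting}

Here $\Gamma\curvearrowright X$ is an algebraic action, not necessarily expansive.

\begin{proposition} \label{P-spec}
Weak specification implies exponential hitting.
\end{proposition}
\begin{proof}
Let the open set $U$ contain the closed $2\varepsilon$-ball about $x_0$. Choose $x_1,\dots,x_k$, with $k\ge2$, such that every point of $X$ is within $\varepsilon$ of one of them. Let $K$ be a specification window for $\varepsilon$. Given a finite set $A$, take a $K$-sparse $B\subseteq A$ with $|B|\ge|A|/|K|^2$. For each $\sigma:B\to\{1,\dots,k\}$ choose $y_\sigma\in X$ with $\rho(by_\sigma,x_{\sigma(b)})\le\varepsilon$ for all $b\in B$.

Fix $x\in X$. For each $b\in B$ there is $i$ with $\rho(x_i,x_0-bx)\le\varepsilon$, and $\sigma(b)=i$ forces $b(x+y_\sigma)\in U$. So $x+y_\sigma\in X(U,A)$ for at most $(k-1)^{|B|}$ maps $\sigma$. Integrating over $x$ gives $k^{|B|}\mu(X(U,A))\le(k-1)^{|B|}$, and we may take $\lambda=(1-1/k)^{1/|K|^2}$.
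\end{proof}

The points $y_\sigma$ are the ones that exhibit independence in \cite[Proposition 5.1]{Li}.

\begin{proof}[Proof of Theorem~\ref{T-MM}]
The Myhill property is Theorem~\ref{T-Myhill}, and the Moore property follows from Proposition~\ref{P-spec} and Theorem~\ref{T-hitting}. The examples have weak specification by the results quoted in Section~\ref{SS-algebraic}.
\end{proof}

The rest of this section is needed only for Theorem~\ref{T-Moore}. Write $H$ for Shannon entropy, taken with respect to $\mu$ in the case of partitions. For a finite Borel partition $\cP$ of $X$ put $\cP^B=\bigvee_{b\in B}b^{-1}\cP$, and let $h(\cP)=\lim_nH(\cP^{F_n})/|F_n|$ along a F{\o}lner sequence. The action has {\it CPE} if $H(\cP)>0$ implies $h(\cP)>0$. We use the infimum rule \cite[Section 3]{DFR}:
\begin{equation} \label{E-inf}
H(\cP^B)\ge|B|\,h(\cP)\quad\text{for every finite }B\subseteq\Gamma.
\end{equation}
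(The sets $Bs$, $s\in B^{-1}F_n$, cover each element of $F_n$ exactly $|B|$ times, so Shearer's inequality gives $|B|H(\cP^{F_n})\le|B^{-1}F_n|H(\cP^B)$.) Characters take values in the complex unit circle.

\begin{lemma} \label{L-character}
Assume CPE, and let $\chi$ be a nontrivial character of $X$ and $t>0$. There is $\gamma>0$ with the following property. Let $S\subseteq X$ be Borel with $\mu(S)>0$, let $\nu=\mu(\,\cdot\mid S)$, and put $\theta_b=\int\chi(bx)\,d\nu(x)$. If $|\theta_b|\ge t$ for all $b$ in a finite set $B\subseteq\Gamma$, then $\mu(S)\le e^{-\gamma|B|}$.
\end{lemma}
\begin{proof}
Since $\re\chi$ is continuous and not constant, there is $r$ such that $\mu\{\re\chi=r\}=0$ and $P=\{\re\chi>r\}$ satisfies $0<\mu(P)<1$. By CPE, $h=h(\{P,X\setminus P\})$ is positive.

Let $z,x_1,\dots,x_m$ be independent random points, where $z$ has law $\mu$ and each $x_l$ has law $\nu$. We estimate $\chi(bz)$, for $b\in B$, from the noisy copies $y_l=z+x_l$ of $z$ by
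$$\zeta_b=\frac1{m\theta_b}\sum_{l=1}^m\chi(by_l)=\chi(bz)\cdot\frac1{m\theta_b}\sum_{l=1}^m\chi(bx_l).$$
Independence gives $\Eb|\zeta_b-\chi(bz)|^2\le1/(mt^2)$. Let $\xi_b$ and $\eta_b$ be the indicators of the events $\re\chi(bz)>r$ and $\re\zeta_b>r$. By Chebyshev's inequality,
$$\Pb(\xi_b\ne\eta_b)\le\mu\{|\re\chi-r|\le m^{-1/4}\}+t^{-2}m^{-1/2},$$
which tends to $0$ as $m\to\infty$. Fix $m$, depending only on $\chi$ and $t$, so large that $H(\xi_b\mid\eta_b)\le H(1_{\xi_b\ne\eta_b})\le h/2$. For $\xi=(\xi_b)_{b\in B}$ and $\eta=(\eta_b)_{b\in B}$, subadditivity and \eqref{E-inf} give
$$H(\xi)-H(\xi\mid\eta)\ge h|B|/2.$$

On the other hand, $\nu\le\mu(S)^{-1}\mu$ and $\mu$ is translation-invariant, so the law of $(z,y_1,\dots,y_m)$ is at most $\mu(S)^{-m}\mu^{\otimes(m+1)}$. As $\xi$ is a function of $z$ and $\eta$ is a function of $(y_1,\dots,y_m)$, we get
$$p_{ij}:=\Pb(\xi=i,\eta=j)\le\mu(S)^{-m}\,\Pb(\xi=i)\,q_j,$$
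where $(q_j)$ is the distribution of the latter function under $\mu^{\otimes m}$. Summing over the terms with $p_{ij}>0$,
\begin{align*}
H(\xi)-H(\xi\mid\eta)&=\sum_{i,j}p_{ij}\log\frac{p_{ij}}{\Pb(\xi=i)\Pb(\eta=j)}\\
&\le m\log\frac1{\mu(S)}+\sum_j\Pb(\eta=j)\log\frac{q_j}{\Pb(\eta=j)}.
\end{align*}
The last sum is at most $0$ by Jensen's inequality, so $\gamma=h/(2m)$ works.
\end{proof}

\begin{proposition} \label{P-CPE}
CPE implies exponential hitting.
\end{proposition}
\begin{proof}
Let $U$ be nonempty and open; we may assume $U\ne X$. The Borel probability measures vanishing on $U$ form a weak$^*$ compact set. None of them is $\mu$, so each has a nonzero integral against some nontrivial character. By compactness there are $t>0$ and a finite set $\Phi$ of nontrivial characters such that each of these measures has an integral of modulus greater than $t$ against some $\chi\in\Phi$. Let $\gamma$ be the least of the constants given by Lemma~\ref{L-character} for $t$ and $\chi\in\Phi$.

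Let $A$ be finite and suppose that $S=X(U,A)$ has positive measure. For each $a\in A$, the image of $\nu=\mu(\,\cdot\mid S)$ under $a$ vanishes on $U$. Hence there are $\chi\in\Phi$ and $B\subseteq A$ with $|B|\ge|A|/|\Phi|$ such that $|\int\chi(bx)\,d\nu(x)|>t$ for all $b\in B$. Lemma~\ref{L-character} gives $\mu(S)\le e^{-\gamma|A|/|\Phi|}$.
\end{proof}

Theorem~\ref{T-Moore} is now a consequence of Proposition~\ref{P-CPE} and Theorem~\ref{T-hitting}.

\appendix

\section{Maps between two actions} \label{S-two}

Li also proves versions of Theorems~\ref{T-Myhill} and \ref{T-Moore} for maps between two actions of equal topological entropy. These follow from the same two propositions. Recall (see \cite[Chapter 9]{KL}) that for every F{\o}lner sequence
$$\htopol(X)=\sup_{\delta>0}\limsup_{n\to\infty}\frac{\log\sep(X,F_n,\delta)}{|F_n|}.$$

\begin{theorem} \label{T-two}
Let $\Gamma\curvearrowright X$ and $\Gamma\curvearrowright Y$ be expansive with $\htopol(X)=\htopol(Y)$, and let $T:X\to Y$ be continuous and equivariant.
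\begin{enumerate}
\item If both actions have weak specification and $T$ is pre-injective, then $T$ is surjective.
\item If $\Gamma\curvearrowright X$ is algebraic with CPE and $T$ is surjective, then $T$ is pre-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $\delta>0$, \eqref{E-in} for the identity map of $Y$ gives a window $L_\delta$ with
\begin{equation} \label{E-scale}
\sep(Y,F,\delta)\le\sep(Y,L_\delta F,\kappa)\le M_Y^{|L_\delta F|}
\end{equation}
for all finite $F$. In particular the common entropy is finite. Note also that for any nonempty finite $N\subseteq\Gamma$, the sets $NF_n$ form a F{\o}lner sequence with $|NF_n|/|F_n|\to1$.

(1) Suppose that $T$ is not surjective, and take $L,c$ from Proposition~\ref{P-Myhill}. Let $0<\delta\le\kappa$, let $K$ be a specification window of $X$ for $\delta/2$, and fix $z\in X$. Replace each point $w$ of an $(F,\delta)$-separated subset of $X$ by a point $w'$ with $\rho_F(w',w)\le\delta/2$ and $\rho_{\Gamma\setminus KF}(w',z)\le\delta/2$. The new points are distinct and form a $KF$-cluster. Therefore
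$$\sep(Y,LKF,\kappa)\ge p_Y(LKF)\ge c^{|F|}p_X(KF)\ge c^{|F|}\sep(X,F,\delta).$$
Take $F=F_n$, and let $n\to\infty$ and then $\delta\to0$. This gives $\htopol(Y)\ge\htopol(X)+\log c$, a contradiction.

(2) Suppose that $T$ is not pre-injective. By Propositions~\ref{P-CPE} and \ref{P-Moore} and by \eqref{E-scale}, there are $0<\varepsilon\le\kappa$, $L$ and $c>1$ such that for all $\delta>0$ and finite $F$,
$$\sep(X,LL_\delta F,\varepsilon)\ge c^{|F|}\sep(Y,L_\delta F,\varepsilon)\ge c^{|F|}\sep(Y,F,\delta).$$
As before, we get the contradiction $\htopol(X)\ge\htopol(Y)+\log c$.
\end{proof}

Part (1) is \cite[Theorem 3.3]{Li}. Part (2) is \cite[Theorem 4.2]{Li} without the assumption, made there, that $Y$ is a compact group on which $\Gamma$ acts by automorphisms.

\end{document}
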